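\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Notation}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{introthm}{Theorem \ref{main}}
\newtheorem*{introcor}{Corollary \ref{small}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Isometric Embeddings of Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for $n\ge4$ and any $m$, every isometric embedding $f\colon CV_n\to CV_m$ for the asymmetric Lipschitz metric comes from a finite cover. There is a finite index subgroup $K$ of $F_n$, identified with a free factor of $F_m$, such that each graph $f(X)$ contains a rescaled copy of the $K$-cover of $X$. The map is not assumed to be equivariant or simplicial, and the same holds for embeddings of reduced Outer Space. In particular, every isometric embedding of $CV_n$ into itself is an element of $\Out(F_n)$.
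\end{abstract}

\tableofcontents

\section*{Introduction}
Culler and Vogtmann \cite{CV86} constructed Outer Space $CV_n$ in order to study $\Out(F_n)$. Its points are the marked metric graphs of rank $n$ and volume $1$, and those without separating edges form reduced Outer Space $CV_n^{red}$. The analogue of Thurston's metric is the asymmetric Lipschitz metric $d_R$, studied by Francaviglia and Martino \cite{FM11}. It is the logarithm of the largest factor by which a loop is stretched.

A basic question is how much of the graphs this metric remembers. Francaviglia and Martino \cite{FM12} proved that the isometry group of $CV_n$ is $\Out(F_n)$ for $n\ge3$, and Algom-Kfir \cite{AK} gave a second proof through the metric completion. Steinhart \cite{St19} used envelopes of geodesics to extend the theorem to $CV_n^{red}$.

Between different ranks two constructions are known. Passing to the cover given by a finite index subgroup is an isometric embedding, as observed by Dowdall and Taylor \cite[Proposition 5.5]{DT} and extended to virtually free groups by Lyman \cite{Ly}. One can also enlarge each graph by further loops. Steinhart's thesis \cite{St21} studies these two families, the natural and the naive embeddings. For Teichm\"uller spaces with the Teichm\"uller metric, Benirschke and Serv\'an \cite{BS} showed that holomorphic isometric embeddings are covering constructions, apart from low complexity. We prove the corresponding statement for Outer Space. Write $X_K$ for the cover of $X$ belonging to $K\le F_n$.

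\begin{introthm}
Let $n\ge4$, and let $f$ be a map from $CV_n$ or $CV_n^{red}$ to $CV_m$. Then $f$ is an isometric embedding if and only if it does not increase distances and the following holds. There are a finite index subgroup $K\le F_n$, an isomorphism $\varphi$ of $K$ onto a free factor of $F_m$ and a number $w>0$ such that, for every $X$, the graph $f(X)$ contains a subgraph isometric to $wX_K$ whose inclusion induces $\varphi$.
\end{introthm}

\begin{introcor}
If $K$ has index $d$, then $m\ge d(n-1)+1$, with equality exactly for the natural embeddings. For $m<2n-1$ every $f(X)$ contains a rescaled copy of $X$, and for $m=n$ the map $f$ is given by an element of $\Out(F_n)$.
\end{introcor}

The naive embeddings show that the subgraph need not be all of $f(X)$. The main difficulty is that no group is given, so $K$ and $\varphi$ have to be produced from distances alone. We follow one maximally stretched loop in $f(X)$ while an edge of $X$ slides far along the rest of the graph, and we show that this loop is forced to run in a cover.

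Following witnesses along geodesics is the point of view of \cite{St19}, and extending an isometric map to free splittings is an idea of \cite{AK}. Our proof does not cover $n=2,3$ or the symmetrised metric.

\subsection*{Roadmap}
\textbf{Section 1} recalls the Lipschitz metric and the folding facts we need.

\textbf{Section 2} extends $f$ to free splittings and selects a witness which survives in a whole region.

\textbf{Section 3} shows that sliding an edge in $X$ makes certain edges of $f(X)$ slide at constant speed.

In \textbf{Section 4} this motion is shown to be equivariant under a finite index subgroup of a free factor of corank one.

\textbf{Section 5} is independent of Sections 2--4. It proves that a cover which is present on a suitable open set is present everywhere.

In \textbf{Section 6} we glue the covers of two free factors and prove the theorem. The \textbf{Appendix} contains two combinatorial proofs.

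\section{Preliminaries}
Throughout, $F=F_n$ with $n\ge4$, and $G$ is a finitely generated free group.

\begin{defi}
\begin{enumerate}[(i)]
\item A \emph{splitting} of $G$ is a minimal simplicial metric $G$-tree with trivial edge stabilisers. We write $X$ for the quotient, $T_X$ for the tree and $\ell_X$ for the length function. For $H\le G$, the minimal $H$-subtree is $X|H$. The free actions form $cv(G)$, and those without separating edges form $cv^{red}(G)$.
\item We put $\Lambda(X,Y)=\sup_{\gamma\neq1}\ell_Y(\gamma)/\ell_X(\gamma)$ for $X\in cv(G)$. Then $CV_n$ is the volume one part of $cv(F_n)$, and $d_R=\log\Lambda$.
\item A \emph{loop splitting} $S$ has a single edge, which is non-separating and of length $1$. It corresponds to a decomposition $G=A*\langle t\rangle$, and the elements $ata'$ with $a,a'\in A$ are its \emph{stable letters}.
\end{enumerate}
\end{defi}

An edge of a splitting is determined by the partition of $\partial G$ that it induces, so it makes sense to speak of the same edge in two splittings. We regard a splitting as a measure on the set of one-edge splittings, given by its edge lengths, and write $\|\cdot\|$ for the $\ell^1$-norm. The number of edges is bounded in terms of the rank, and $\ell_X(\gamma)$ is lower semicontinuous for this norm. A splitting is determined by its length function \cite{CM87}.

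\begin{thm}\label{white}
Let $X\in cv(G)$ and let $Y$ be a splitting.
\begin{enumerate}[(i)]
\item (White; see \cite{FM11,AK,Ho}.) $\Lambda(X,Y)$ is the least Lipschitz constant of an equivariant map $T_X\to T_Y$. It is attained on a finite set of loops depending only on $X$, the \emph{candidates}.
\item (Bounded cancellation, \cite[Lemma 3.1]{BFH}.) An equivariant $1$-Lipschitz map $j\colon T_X\to T_Y$ sends each segment $[a,b]$ into the $\vol X$-neighbourhood of $[ja,jb]$.
\end{enumerate}
\end{thm}

A loop attaining $\Lambda(X,Y)$ is a \emph{witness}. We write $X\ge Y$ if $\Lambda(X,Y)\le1$, and call an equivariant $1$-Lipschitz map \emph{short}. A short map is isometric on the axis of every element whose length it preserves. By (ii), a short map between free actions sends the centre of a triple in $\partial G$ to within $\vol X$ of the centre of the same triple. For non-abelian $G$ this determines the map up to a fixed multiple of $\vol X$.

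\begin{lem}\label{fold}
Let $Y\ge Y'$ in $cv(G)$ and $\delta=\vol Y-\vol Y'$. Then $\|Y-Y'\|\le3\delta$. Moreover, some short map sends the endpoints of each edge longer than $3\delta$ to within $3\delta$ of the endpoints of the same edge in $T_{Y'}$.
\end{lem}
\begin{proof}
After shrinking edges and subdividing, a short map which is linear on edges is a composition of Stallings folds \cite{Sta}. A fold at a point of valence two creates a leaf, and once the leaf is removed it amounts to shrinking an edge. So $Y'$ is reached by finitely many shrinkings and folds at branch points. A move which lowers the volume by $s$ changes the edge lengths by at most $3s$ in total and displaces endpoints by at most $s$. The numbers $s$ add up to $\delta$.
\end{proof}

\begin{nota}
Let $G=B*\langle t_1\rangle*\dots*\langle t_k\rangle$ with $B$ of rank at least $2$. Let $\omega$ be a corresponding splitting with one vertex and $k$ loops of lengths $\lambda_i$. Given $\Gamma\in cv^{red}(B)$ and $p_i,q_i\in T_\Gamma$, join $p_i$ to $t_iq_i$ equivariantly by an edge of length $\lambda_i$. The result is a \emph{blow-up of $\omega$ by $\Gamma$}. For $k=1$ and edge length $L$ we denote it by $X(\Gamma,p,q,L)$. Folding the ends of the new edge onto paths in $\Gamma$ \emph{slides} them and gives
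\[X(\Gamma,p,q,L)\ge X(\Gamma,p',q',L-d),\qquad d=d(p,p')+d(q,q')<L.\]
The \emph{passages} of a loop crossing the new edge are the segments in which its axis meets the translates of $T_\Gamma$. They have the form $[p,aq]$, $[p,ap]$ or $[q,aq]$ with $a\in B$.
\end{nota}

The following lemma is proved in the Appendix.

\begin{lem}\label{legal}
Let $X=X(\Gamma,p,q,L)$ with $L\ge10\vol\Gamma$, and let $W$ be a finite set of loops without degenerate passages. Suppose that at each of $p$ and $q$ there is a direction in which no passage leaves that point. Then $X$ is a limit of blow-ups having a short map, preserving the lengths of $W$, onto a multiple of a loop splitting. Finitely many given points of $\Gamma$ can be approximated by points which are sent to vertices.
\end{lem}

\section{Splittings and stable witnesses}
Let $f$ be an isometric embedding as in the main theorem, extended by $f(\lambda X)=\lambda f(X)$. It then preserves $\Lambda$, the order and the volume. In Sections 2--4 we only use $f$ on $cv^{red}(F)$.

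\begin{defi}
A map $\Phi\colon cv^{red}(G)\to cv(G')$ is \emph{admissible} if it is homogeneous and order preserving, and $\|\Phi X-\Phi Y\|\le3(\vol X-\vol Y)$ whenever $X\ge Y$.
\end{defi}

By Lemma \ref{fold}, $f$ is admissible.

\begin{prop}\label{deg}
Let $\Phi$ be admissible and $\omega$ as above. There is a splitting $\Phi(\omega)$, possibly a point, with the following properties.
\begin{enumerate}[(i)]
\item $\|\Phi X-\Phi(\omega)\|\le3\vol\Gamma$ for every blow-up $X$ of $\omega$ by $\Gamma$, wherever the edges are attached.
\item Let $v$ be a vertex of $T_{\Phi(\omega)}$ with stabiliser $G_v\ne1$, and let $X_L$ be blow-ups of $L\omega$ by $\Gamma$ with fixed attaching points. As $L\to\infty$, the trees $\Phi(X_L)|G_v$ increase to a limit $\Phi_v(\Gamma)\in cv(G_v)$ depending only on $\Gamma$. The map $\Phi_v$ is admissible.
\item The length functions of $\Phi(X_L)/L$ converge to that of $\Phi(\omega)$.
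\end{enumerate}
\end{prop}

If $\vol\Gamma$ is small compared to $\omega$, then by (i) $\Phi X$ contains the edges of $\Phi(\omega)$. We call them \emph{long}. The other edges have total length at most $3\vol\Gamma$ and form the \emph{vertex trees} $Z_v\subset T_{\Phi X}$. For an oriented long edge $h$ we write $p_h(X)$ for its initial point. Passages in $\Phi X$ refer to the vertex trees.

\begin{proof}
(i) Put $Y_\eps=\eps\Phi(X_{1/\eps})$. These trees decrease as $\eps\to0$ and form a Cauchy family for $\|\cdot\|$. The limit has boundedly many edges, all present in $Y_\eps$ for small $\eps$, so it is a splitting. Any two blow-ups of $\omega$ by $\eps\Gamma$ and $\eps\Gamma'$ are joined by a chain of shrinkings and slides which change the volume by $O(\eps)$. So the limit depends only on $\omega$, and admissibility gives the estimate.

(ii) The trees increase and have volume at most $3\vol\Gamma$. By Lemma \ref{fold} they converge for $\|\cdot\|$. Their shortest loops are bounded below, so the limit is free. Sliding shows that it does not depend on the attaching points. Restriction to $G_v$ sends each edge of $Z_v$ to a one-edge splitting of $G_v$ or to a point. Hence it does not increase $\|\cdot\|$-distances, and $\Phi_v$ is admissible.

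(iii) By (ii), the elements of $G_v$ have length $O(\eps)$ in $Y_\eps$. It remains to show that $d(p_h,p_{h'})\to0$ for two long edges $h,h'$ at $v$. This is clear if $G_v=1$. Otherwise fix $\eps$. In $Y_\eps$ the point $p_{h'}$ is within $C\eps$ of some $gp_h$ with $g\in G_v$, and $G_v$ is generated by elements moving $p_h$ by at most $C\eps$. Map to $Y_{\eps'}$ as in Lemma \ref{fold}, and take an ultralimit as $\eps'\to0$, based at the image of $p_h$. There every element of $G_v$ is elliptic, so $G_v$ fixes a point within $C\eps$ of the base point. Hence $d(p_h,p_{h'})\le C'\eps$ in $Y_{\eps'}$ in the limit, with $C'$ independent of $\eps$.
\end{proof}

By (iii) and Theorem \ref{white}, $\Lambda(fX,f\omega)=\Lambda(X,\omega)$. In particular $X\ge\omega$ implies $fX\ge f\omega$.

A loop of $f(X)$ may be a witness in one region and useless in another. The next definition finds a region where nothing more is lost.

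\begin{defi}
Fix $Y\in cv^{red}(F)$. To each loop splitting $S$ assign the set of candidate witnesses from $Y$ to $S$ and the set of candidate witnesses from $fY$ to $fS$. Choose a pair $(W,W')$ which is minimal under inclusion among those that occur. Call $S$ \emph{stable} if it has this pair. Fix $\alpha\in W$ and $\beta\in W'$, and put $c=\ell_{fY}(\beta)/\ell_Y(\alpha)$.
\end{defi}

For stable $S$ we have $\ell_{fS}(\beta)=c\,\ell_S(\alpha)>0$.

\begin{lem}\label{stable}
Let $S$ be stable and let $X_L=X(\Gamma,p,q,L)$ be a blow-up of $LS$. There is $\eta>0$ such that the following hold for large $L$.
\begin{enumerate}[(i)]
\item Suppose $X$ is close enough to $X_L$, and $X\ge\eps S'$ for a loop splitting $S'$ with $\ell_{\eps S'}(\alpha)\ge(1-\eta)\ell_X(\alpha)$. Then $S'$ is stable.
\item If $p,q$ and $W$ are as in Lemma \ref{legal}, then $\ell_{fX_L}(\beta)=c\,\ell_{X_L}(\alpha)$.
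\end{enumerate}
\end{lem}
\begin{proof}
(i) For some $\eta$, the candidates outside $W$ and $W'$ are stretched to $S$ and $fS$ by less than $(1-2\eta)\ell_S(\alpha)/\ell_Y(\alpha)$. By Proposition \ref{deg}(iii) they are stretched to $X$ and $fX$ by less than $(1-\eta)\ell_X(\alpha)/\ell_Y(\alpha)$. The same bound holds for $\eps S'$ and $\eps fS'$, so they are not witnesses there. Minimality shows that $S'$ is stable.

(ii) Take $X\ge\eps S'$ from Lemma \ref{legal}. By (i), $S'$ is stable, and
\[\ell_{fX}(\beta)\ge\ell_{\eps fS'}(\beta)=c\,\ell_{\eps S'}(\alpha)=c\,\ell_X(\alpha).\]
Also $\Lambda(Y,X)$ is attained in $W$, so it equals $\Lambda(Y,\eps S')=\ell_X(\alpha)/\ell_Y(\alpha)$. This gives the reverse inequality. Now let $X\to X_L$.
\end{proof}

\section{Sliding an edge}
Fix a stable $S$, a decomposition $F=A*\langle t\rangle$ for it and a basis of $A$. Let $\Gamma_0$ be the rose of this basis with unit petals. Vertices $v$, groups $G_v$ and maps $f_v$ refer to $fS$. In this section $C$ denotes constants independent of $\Gamma$, and $\approx$ means equality up to $C\vol\Gamma$.

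\begin{nota}
A \emph{cone} in a tree is a component of the complement of a point, its root. \emph{Outward} means away from the root. Only finitely many $a\in A$ occur in passages of $W$. Choose cones $\cC_1,\cC_2\subset T_{\Gamma_0}$ such that, for these $a$, the sets $\partial\cC_i$ and $a\partial\cC_j$ are disjoint and do not cover $\partial A$, unless $a=1$ and $i=j$. Small cones around any two points of $\partial A$ with trivial stabilisers and different orbits will do.

For $\Gamma\in cv^{red}(A)$, a \emph{position} is a pair $(p,q)$ lying in two cones of $T_\Gamma$ with boundaries in $\partial\cC_1$ and $\partial\cC_2$. An \emph{outward slide} moves $p$ and $q$ outward in these cones.
\end{nota}

Outward slides preserve the lengths of $W$, and Lemma \ref{stable}(ii) applies at every position. So the total length of the passages of $\beta$ is $\approx$ $c$ times that of $\alpha$. This is bounded as $L\to\infty$, but unbounded as the position varies. Hence the axis of $\beta$ in $fS$ meets vertices with $G_v\ne1$. These cut it into \emph{arcs}. The \emph{ends} of an arc are its first and last edge, oriented into the arc.

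\begin{defi}
For an end $h$ at $v$ we define a point $P_h(\Gamma,p,q)$ in the tree $f_v(\Gamma)$. Put $X_L=X(\Gamma,p,q,L)$ and take limits along a fixed non-principal ultrafilter on the integers $L$.
\begin{enumerate}[(i)]
\item Let $G_v$ be non-abelian. Choose $g_L\in G_v$ such that, for one triple $(\Gamma,p,q)$, the projections of $g_Lp_h(X_L)$ to $fX_L|G_v$ stay bounded. By Lemma \ref{fold}, and because short maps respect centres, they then stay bounded for every triple. Let $P_h(\Gamma,p,q)$ be their limit. We do this once for each $F_m$-orbit of ends and put $P_{gh}=gP_h$.
\item Let $G_v$ be cyclic and $(p,q)$ a position. Identify the line $f_v(\Gamma)$ with $\mathbb R$. Let $P_h(\Gamma,p,q)$ be the limit of the signed length of the passage of $\beta$ adjacent to $h$.
\end{enumerate}
\end{defi}

Replacing $L$ by $L-d$ gives a point $\approx P_h$. Indeed, up to a scaling factor tending to $1$, this replaces $\Gamma$ by $(1+o(1))\Gamma$, and Lemma \ref{fold} applies. By the same lemma, in case (i) $P_h$ is coarsely Lipschitz in $(p,q)$.

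\begin{lem}\label{coord}
\begin{enumerate}[(i)]
\item Let $j\colon T_\Gamma\to T_{\Gamma'}$ be short, and let $J\colon f_v(\Gamma)\to f_v(\Gamma')$ be short, and linear if $G_v$ is cyclic. Then $JP_h(\Gamma,p,q)\approx P_h(\Gamma',jp,jq)$ whenever both sides are defined.
\item Let $D_h$ be the displacement of $P_h$ under an outward slide of total length $d$. For an arc of length $w$ with ends $h,h'$ we have $D_h+D_{h'}\ge wd-C\vol\Gamma$. If both vertex groups are non-abelian, then $D_h+D_{h'}\approx wd$. Moreover $\sum D_h\approx\ell_{fS}(\beta)\,d$, where the sum runs over a period of $\beta$ and counts each cyclic passage once.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $X(\Gamma,p,q,L)\ge X(\Gamma',jp,jq,L)$, with loss of volume at most $\vol\Gamma$. By Lemma \ref{fold}, a short map between their images respects the points $p_h$ up to $\approx$. In the non-abelian case it agrees with $J$ up to $\approx$ in the limit. In the cyclic case, a passage which is $\approx k$ periods long remains $\approx k$ periods long.

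(ii) Let $X\ge X'$ be the slide. By Lemma \ref{stable}(ii), a short map $fX\to fX'$ is isometric on the axis of $\beta$. If $G_v\neq1$, each point of $Z_v$ is moved at most $6\vol\Gamma$ by a non-trivial element of $G_v$, so its image is $\approx$ a point of the new $Z_v$. The arc has length $\approx wL$ in $fX$ and $\approx w(L-d)$ in $fX'$. Therefore the two adjacent passages are prolonged at $h$ and $h'$ by amounts with sum $\approx wd$.

For non-abelian $G_v$ the map is $\approx$ the identity of $f_v(\Gamma)$ in the limit, so the prolongation at $h$ is $\approx D_h$. For cyclic $G_v$, the number $D_h$ is $\approx$ the sum of the prolongations at both ends of the passage.
\end{proof}

A priori an end might follow both $p$ and $q$, or wind around a cyclic vertex. Neither happens.

\begin{prop}\label{radial}
Both ends of an arc of length $w$ lie at non-abelian vertices. For one of them, $h$, which we call \emph{leading},
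\begin{equation}\label{speed}
\bigl|\,d\bigl(P_h(\Gamma,p,q),P_h(\Gamma,p',q)\bigr)-w\,d(p,p')\bigr|\le C_\Gamma
\end{equation}
for all outward slides of $p$. For the other end $h'$, the point $P_{h'}$ stays bounded under these slides. If $\Gamma$ is a rose, with any marking, whose petals have length at most $\lambda$, then $C_\Gamma\le C\lambda$.
\end{prop}
\begin{proof}
First let $\Gamma$ be a rose with unit petals, and start at a position consisting of vertices. The sum in Lemma \ref{coord}(ii) is additive along successive slides. By the triangle inequality, so is each $D_h$, up to $\approx$. Thus each $P_h$ moves along a geodesic, up to $\approx$.

For a petal $a$, the \emph{$(p,a)$-slide} moves $p$ along an outward ray reading $a^{\infty}$ or $a^{-\infty}$, and similarly for $q$. Let $b\ne a$ be another petal, shrink it to length $\eps$, and let $J$ be as in Lemma \ref{coord}(i). For a slide along $a$, the sum of the displacements is unchanged and no single one increases, up to $\approx$. So $J$ is isometric up to $\approx$ on the segment traced by $P_h$. For a slide along $b$ of any fixed length, $J$ maps the traced segment to a set of diameter at most $C$ once $\eps$ is small. This has three consequences.
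\begin{enumerate}[(a)]
\item The segments traced by $P_h$ for slides along different petals overlap in length at most $C$.
\item If $G_v$ is cyclic, then $P_h$ is unbounded for at most one petal, since $J$ is linear.
\item If $P_h$ is unbounded on the $(p,a)$-slide, it moves at most $C$ on the $(q,b)$-slide, and likewise with $p,q$ exchanged. Indeed, both segments are $\approx$ initial segments of the one traced when both slides are made, and (a) applies.
\end{enumerate}

On each of these slides one of the two ends of the arc is unbounded. Take three petals $a_1,a_2,a_3$, and let $h$ be unbounded for $(p,a_1)$. By (c), the other end $h'$ is unbounded for $(q,a_2)$ and $(q,a_3)$. So it is non-abelian by (b), and bounded for every $(p,a)$ by (c). Then $h$ is unbounded for every $(p,a)$ and is non-abelian.

The segment traced by $P_{h'}$ in any outward slide of $p$ is $\approx$ an initial segment of both rays traced for $(q,a_2)$ and $(q,a_3)$. By (a) its length is at most $C$. Lemma \ref{coord}(ii) now gives \eqref{speed}.

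By Lemma \ref{coord}(i), boundedness of $P_{h'}$ for $\Gamma_0$ implies boundedness for every $\Gamma$. So the leading end does not depend on any choice, and \eqref{speed} holds for all $\Gamma$. The uniform bound for $P_{h'}$ passes from unit roses to the other roses by scaling and shrinking petals.
\end{proof}

For a leading end, $P_h$ therefore maps outward rays close to geodesic rays. This defines a continuous map $\psi_h\colon\partial\cC_1\to\partial G_v$, which is independent of $\Gamma$ and $q$.

\section{Copies of free factors}
We now show that $\psi_h$ comes from a homomorphism. Fix three letters $x,y,z$ of the basis of $A$. Let $B$, $D_y$ and $D_z$ be generated by all letters except $x$, $y$ and $z$ respectively.

\begin{defi}
A \emph{copy} of $A$ with factor $w>0$ is a homomorphism $\varphi\colon H\to G_v$, defined on a finite index subgroup of $A$, such that $\ell_{f_v(\Gamma)}\circ\varphi=w\,\ell_\Gamma$ for all $\Gamma\in cv^{red}(A)$. It gives homothetic embeddings of $T_\Gamma$ in $f_v(\Gamma)$. We identify it with their boundary map $\psi\colon\partial A\to\partial F_m$. The translates $g\psi(a\,\cdot)$, with $g\in F_m$ and $a\in A$, are again copies.
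\end{defi}

Let $\Gamma$ be a rose with petals of length at most $\lambda$, two of which, $x$ and $z$, have length $1$. A \emph{fork} at a vertex $p$ consists of three outward rays in these two letters, such that the number of letters $x^{\pm1}$ among the first $k$ is always within $2$ of $0$, $k/2$ and $k$ respectively. The rays may be chosen to start with any given outward letter $x^{\pm1}$ or $z^{\pm1}$.

\begin{lem}\label{fork}
For a leading end $h$ and a position $(p,q)$, the map $\psi_h$ sends the endpoints of a fork at $p$ to three distinct points. Their centre is within $C\lambda$ of $P_h(\Gamma,p,q)$.
\end{lem}
\begin{proof}
Suppose two of the image rays from $P_h(\Gamma,p,q)$ share a segment of length $wk$. Then the $k$-th vertices of the two rays have close images. Halve the petal $x$ and apply Lemma \ref{coord}(i) and \eqref{speed}. The first $k$ letters of the two rays must contain the same number of $x^{\pm1}$, up to $C\lambda$. This bounds $k$.
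\end{proof}

Call a vertex $u\in A$ of $\cC_1$ \emph{deep} if the path from the root to $u$ contains a $y$-edge and a $z$-edge. A \emph{chart} is a map $\chi=g\psi_h(u\,\cdot)$ with $g\in F_m$, $h$ leading and $u$ deep. Its domain contains $\partial D_y\cup\partial D_z$.

\begin{lem}\label{chart}
The restrictions of charts to $\partial D_y$ form finitely many $F_m$-orbits. Suppose two charts agree at one point of $\partial D_y$ and at $y^\infty$, and the letter $y$ is outward at both of their vertices $u$. Then they agree on $\partial D_y$. The same holds with $y^{-1}$ in place of $y$, and with $y,z$ exchanged.
\end{lem}
\begin{proof}
Put $D=D_y$, and let $\Delta$ be its unit rose. Let $S_y$ be the loop splitting $A=D*\langle y\rangle$. For $r\in D$, let $\Gamma_r$ be the rose obtained by attaching a $y$-loop of length $\lambda$ at the vertex $r$ of $T_\Delta$. Here $\lambda$ is a fixed large number, and all constants below are independent of $r$.

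Let $\chi=g\psi_h(u\,\cdot)$, and rename $gv$ as $v$. Since $u$ is deep, $uT_\Delta$ is separated from the root by a $y$-edge. The cone beyond this edge has the same boundary for all $r$. So $P_r(p)=gP_h(\Gamma_r,up,q_r)$, for a suitable fixed $q_r$, satisfies \eqref{speed} on a cone containing $T_\Delta$. This cone enters $T_\Delta$ at a point $br$, where $b\in D$ does not depend on $r$.

By Proposition \ref{deg} for $f_v$, the trees $f_v(\Gamma_r)$ all have the same long edges, namely those of $f_v(\lambda S_y)$.

\emph{Step 1: $\chi(\partial D)\subset\partial G_\nu$ for a single vertex $\nu$ of $f_v(\lambda S_y)$.} Take $r=1$, a vertex $q_1$, and $p,p'\in T_\Delta$. The graphs $X(\Gamma_1,up,q_1,L)$ and $X(\Gamma_1,up',q_1,L)$ are blow-ups by $\Delta$ of one two-edge splitting. So their images under $f$ differ by at most $6\vol\Delta$ in norm.

For large $L$, a long edge of $f_v(\Gamma_1)$ is subdivided into at most $3m-3$ edges in the first image. As $\lambda$ is large, one of them also belongs to the second image. Which side of it a given edge lies on depends only on the partitions of $\partial F_m$. Hence $P_1(p)$ and $P_1(p')$ are not separated by an entire long edge. Thus no line with both endpoints in $\chi(\partial D)$ crosses a long edge, which proves the claim.

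By Lemma \ref{fork}, $G_\nu$ is non-abelian and $P_r(r)$ is within $C$ of the vertex tree $Z_\nu$. Put $T=(f_v)_\nu(\Delta)$. Then $T\ge f_v(\Gamma_r)|G_\nu$ for all $r$.

\emph{Step 2: locating $P_r(r)$.} Assume that $y$ is outward at $u$; the other sign is symmetric. Shrink $\Delta$ to $\eps\Delta$. By \eqref{speed}, the corresponding short map $J$ is isometric up to $C$ on the ray from $P_r(r)$ to $\chi(y^\infty)$. On the other hand, any two points of $Z_\nu$ are within $C$ of centres of triples in $\partial G_\nu$. After shrinking, these centres are $O(\eps)$ apart.

So the ray leaves $Z_\nu$ after length at most $C$. It does so through a long edge $e$, which is determined by $\nu$ and $\chi(y^\infty)$ and is independent of $r$. Thus $P_r(r)$ is within $C$ of the initial point of $e$ in $f_v(\Gamma_r)$.

\emph{Step 3: charts $\chi_1,\chi_2$ with the same $v$ and $e$ agree on $\partial D$.} By Step 2, $d(P^1_r(r),P^2_r(r))\le C$ for all $r$. Let $\xi\in\partial D$ have trivial stabiliser, and let $r$ tend to $\xi$ along a ray. Fix a vertex $s$ far along this ray. For large $r$ and either chart, $[s,r]$ is an outward segment in one of its two orientations. The directions leaving the ray at $s$ or $r$ are outward. In particular $d(P_r^1(s),P_r^1(r))\to\infty$.

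Choose forks at $s$ and $r$ starting in such directions. Let $c_i(s),c_i(r)\in T$ be the centres of their images under $\chi_i$. Then $c_i(r)\to\chi_i(\xi)$. A short map from $T$ to $f_v(\Gamma_r)$ sends $c_i(s)$ and $c_i(r)$ to within $C$ of $P_r^i(s)$ and $P^i_r(r)$.

If $\chi_1(\xi)\ne\chi_2(\xi)$, the segments $[c_1(r),c_2(r)]$ pass at bounded distance from $c_1(s)$. Their endpoints have close images. Bounded cancellation then bounds $d(P^1_r(s),P^1_r(r))$, a contradiction. The points $\xi$ are dense, so Step 3 follows.

There are finitely many orbits of pairs $(v,e)$. Distinct vertex groups have disjoint boundaries, so one value of $\chi$ on $\partial D$ determines $v$ and $\nu$. Both assertions follow.
\end{proof}

\begin{prop}\label{copies}
Let $\cK\subset\cC_1$ be a cone of deep vertices. For each leading end $h$ there is a copy which agrees with $\psi_h$ on $\partial\cK$. On $\cK$, its homothetic embedding is at bounded distance from $P_h(\Gamma_0,\cdot,q)$.

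Call the set $\Psi$ of all translates of these copies a \emph{system} for $S$. Two members of $\Psi$ which agree on $\partial B$ are equal.
\end{prop}
\begin{proof}
The \emph{state} of a chart is its restriction to $\partial D_y\cup\partial D_z$. By the finiteness in Lemma \ref{chart} there are arbitrarily large $N$ such that $\chi(x^N\cdot)$ is an $F_m$-translate of $\chi$ on both $\partial D_y$ and $\partial D_z$. For large $N$ the path from the root to $ux^N$ ends with an $x$-edge, so $y^{\pm1}$ and $z^{\pm1}$ are outward there. Since $\partial D_z$ contains $x^\infty$ and $y^{\pm\infty}$, the lemma now shows that every state occurs at such a vertex. It also shows that a state is determined by its restriction to $\partial D_z$, and likewise to $\partial D_y$. In particular, $F_m$ acts freely on the states with finitely many orbits.

For a state $\sigma$ and a letter $a^{\pm1}$, choose a chart $\chi$ with state $\sigma$ such that $ua^{\pm1}$ is deep. Let $\sigma a^{\pm1}$ be the state of $\chi(a^{\pm1}\cdot)$. This is well defined because $a$ lies in $D_y$ or $D_z$. We get a right action of $A$ which commutes with $F_m$.

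For some $\sigma_0$, the state of $\psi_h(u\,\cdot)$ is $\sigma_0u$ for all vertices $u\in\cK$. The stabiliser $H$ of $F_m\sigma_0$ has finite index in $A$. The rule $\sigma_0\gamma=\varphi(\gamma)\sigma_0$ defines a homomorphism $\varphi\colon H\to G_v$.

Let $\gamma\in H$ have its attracting point in $\partial\cK$. For large $k$ the state at $\gamma^k$ is $\varphi(\gamma)^k\sigma_0$. By Lemma \ref{fork}, $P_h(\Gamma_0,\gamma^k,q)$ stays at bounded distance from $\varphi(\gamma)^k$ applied to a base point. By Lemma \ref{coord}(i) the same holds for every $\Gamma$. So \eqref{speed} gives $\ell_{f_v(\Gamma)}(\varphi\gamma)=w\ell_\Gamma(\gamma)$, and $\psi_h$ sends the attracting point of $\gamma$ to that of $\varphi(\gamma)$.

Every non-trivial element of $H$ is conjugate in $H$ to such a $\gamma$, and their attracting points are dense in $\partial\cK$. So $\varphi$ is the desired copy. The bounded distance follows from \eqref{speed}.

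Finally, a member of $\Psi$ restricts to a state, and is determined by it through the action. Agreement on $\partial B$ includes $y^\infty$ and $z^\infty$, so by Lemma \ref{chart} it gives equal states.
\end{proof}

A copy is defined by a limit $L\to\infty$. The next proposition shows that it is present at finite $L$.

\begin{prop}\label{exact}
Let $\varphi\colon H\to G_v$ be a copy with factor $w$, and let $t$ be any stable letter of $S$. Let $S_x$ be the loop splitting $F=(B*\langle t\rangle)*\langle x\rangle$. Then $\ell_{fX}\circ\varphi=w\ell_X$ on $H$ for $X=S_x$, and for every blow-up $X$ of $\lambda S_x+LS$ by a graph $\Delta$ with $\lambda\ge10\vol\Delta$.
\end{prop}
\begin{proof}
For $X=X(\Gamma,p,q,L)$, Proposition \ref{deg}(ii) gives a $w$-Lipschitz $\varphi$-equivariant map $j\colon T_\Gamma\to T_{fX}$. So only lower bounds are needed. We first prove the equality for $\omega_\lambda=\lambda S_x+S$. Steps 1 and 2 apply to every decomposition $A=B*\langle x\rangle$.

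\emph{Step 1: edges have the right length.} Consider an edge of the Bass--Serre tree of $A$. After translating the copy, it joins the vertices fixed by $H_1=H\cap B$ and $H_2=H\cap xBx^{-1}$. Let $\mu(\lambda)\le w\lambda$ be the distance in $f\omega_\lambda$ between the vertices fixed by $\varphi(H_1)$ and $\varphi(H_2)$. It is half the length of $\varphi(b_1b_2)$ for any non-trivial $b_i\in H_i$, so $\mu$ is non-decreasing.

By Proposition \ref{deg}(i) and (ii), the splittings $f(S_x+LS)|G_v$ converge in norm to $f_v(S_x|A)$. There the distance is $w$, by part (iii). Lower semicontinuity gives
\begin{equation}\label{germ}
\mu(\lambda)/\lambda\to w\qquad(\lambda\to0).
\end{equation}

Let $\Delta$ be the unit rose of $B$, with base vertex $o$, and let $b\in H_1$ be a power of a petal. Fix $d<\lambda/2$. Blow up $\omega_\lambda$ by $\eps\Delta$, attaching everything at $o$, and call this $X$. Slide the initial end of the $x$-edge to a point $r=b^ko$ at distance $d-O(\eps)$, leaving length $\lambda-d$. Call the result $X'$.

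Sliding back shows that $X'$ dominates the blow-up with $x$-edge of length $\eps$ attached at $o$. This is $\eps X(\Gamma,o,o,1/\eps)$ for a fixed $\Gamma$. Hence $\ell_{fX'}(\varphi b)=(1-o(1))w\ell_{X'}(b)$ as $\eps\to0$, and in $fX'$
\[d(jo,jr)\ge wd-o(1).\]
The points $jo,jr$ are within $O(\eps)$ of one vertex tree, and $j(xo)$ is within $O(\eps)$ of a vertex tree at distance $\mu(\lambda-d)+O(\eps)$ from it. Since $d(jr,j(xo))\le w(\lambda-d)$, the geodesic from $jr$ to $j(xo)$ leaves the first tree after at most $w(\lambda-d)-\mu(\lambda-d)+O(\eps)$. Therefore
\[d(jo,j(xo))\ge 2\mu(\lambda-d)+w(2d-\lambda)-o(1).\]

Fix two non-commuting elements in each $H_i$. The axes of their images overlap in length $O(\eps)$, since the action is free. So for one of the four choices of $b_1,b_2$, the left side is at most $\frac12\ell_{fX'}(\varphi(b_1b_2))+O(\eps)$. Since $X\ge X'$, Proposition \ref{deg}(iii) bounds this by $\mu(\lambda)+o(1)$. Letting $\eps\to0$ and $d\to\lambda/2$ gives $\mu(\lambda)\ge2\mu(\lambda/2)$. With \eqref{germ} we get $\mu(\lambda)=w\lambda$.

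\emph{Step 2: edges are not folded.} Suppose the images of two edges at the vertex $B$ start with the same edge $e$ of $f\omega_\lambda$. Blow up by $\eps\Delta$, choosing the attaching points so that these two edges start at points $r,r'$ which are $R\eps$ apart. Here $R$ can be any large number.

By Step 1, all but $C\eps$ of the image of an $x$-edge is needed to cross long edges, with $C$ independent of $R$. So $jr$ and $jr'$ are within $C\eps$ of the initial point of $e$. But, as in Step 1, the lengths of $\varphi(H_1)$ are asymptotically exact, so $d(jr,jr')=(wR-o(1))\eps$. This is a contradiction. Thus the equality holds for $\omega_\lambda$ and its multiples.

\emph{Step 3: blow-ups.} Write $X=X(\Gamma,p,q,L)$, where $\Gamma$ consists of $\Delta$ and the $x$-edge. By continuity assume that $\Gamma$ is trivalent. Then each turn of $\Gamma$ lies on an embedded circle $\gamma$.

Apply Lemma \ref{legal} to $\Gamma$ and $\{\gamma\}$, with $p,q$ as the given points. It approximates $X$ by graphs dominating a splitting as in Steps 1 and 2, in which $\gamma$ keeps its length. So the lower bound holds for all elements of $H$ conjugate in $A$ to a power of $\gamma$. Hence $j$ is a homothety on every edge and folds no turn. The case $X=S_x$ follows from Proposition \ref{deg}(iii).
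\end{proof}

\section{Unique continuation}
Let $\cX$ be $cv(F)$ or $cv^{red}(F)$, and let $K\le F$ have finite index. The \emph{M\"obius ladder} of rank $n$ is a cycle with $2n-2$ vertices together with its $n-1$ long diagonals. It is simple, triangle-free and $3$-edge-connected.

\begin{thm}\label{uc}
Let $\Phi\colon\cX\to cv(K)$ be homogeneous and order preserving, and put $\Fix=\{X\mid\Phi X=X|K\}$. If $\Fix$ contains a non-empty open set of M\"obius ladders, then $\Fix=\cX$.
\end{thm}

Such a map does not increase $\Lambda$, so $\Fix$ is a closed cone. We use the edge lengths as coordinates on the open cones over simplices, which we again call simplices.

Let $\tau$ be the turn between $e_1$ and $e_2$ at a trivalent vertex with third edge $e_3$. Put $v_\tau=e_1+e_2-e_3$. Adding $sv_\tau$ unfolds this turn. It increases the length of a loop by $2s$ each time the loop takes $\tau$. We say that an element of $K$ \emph{avoids} $\tau$ if its axis takes no lift of $\tau$. The next lemma is proved in the Appendix.

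\begin{lem}\label{conn}
In a simple trivalent graph of rank at least $4$, forbid two turns at different vertices. Then, in any connected finite cover, any oriented edge can be joined to any other by a reduced path avoiding their lifts.
\end{lem}

\begin{lem}\label{pinch}
Let $X$ be simple and trivalent. Let $\sigma\neq\sigma'$, $\tau_1\ne\tau_2$ and $\tau_3\neq\sigma$ be turns such that each of the pairs $(\sigma,\tau_1)$, $(\sigma,\tau_2)$, $(\sigma',\tau_3)$ lies at two different vertices. Suppose that $\Fix$ contains points
\[Y=X+sv_\sigma,\qquad X+s'v_{\sigma'},\qquad X-t_iv_{\tau_i}\quad(i=1,2,3)\]
of the closed simplex, where $s,s',t_i>0$ are small compared with the two edges of $\sigma$. If an edge is collapsed in $Y$, assume that $\tau_1,\tau_2$ lie at the same vertex. Then $X\in\Fix$.
\end{lem}
\begin{proof}
A loop avoiding one of the three pairs has the same length in $\Phi X$ as in $X$, because it has this length in a point of $\Fix$ above $X$ and in one below. By Lemma \ref{conn}, such loops for the first two pairs take every turn of $Y|K$ other than the lifts of $\sigma$.

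So a short map $Y|K\to\Phi X$ is isometric on edges and folds only these lifts, the $k$-th one by some amount $d_k$. The $d_k$ are small, because the loss of volume is. Hence
\[\ell_{\Phi X}(\gamma)=\ell_X(\gamma)+2\sum_k(s-d_k)\,n_k(\gamma),\]
where $n_k$ counts the turns at the $k$-th lift.

By Lemma \ref{conn}, some loop avoids $\tau_1$, takes the $k$-th lift once and takes no other lift of $\sigma$. Comparing with $X-t_1v_{\tau_1}$ gives $d_k\le s$. A loop which takes the $k$-th lift and avoids $\sigma'$ and $\tau_3$ now gives $d_k=s$.
\end{proof}

To reach the remaining graphs we use a complexity. A \emph{block} is a maximal connected subgraph which contains a circle and has no separating edge. It is a \emph{leaf} if it meets exactly one separating edge. Reduced graphs are ordered by decreasing maximal valence, so that roses are simplest. Non-reduced graphs come after them, ordered by the number of blocks plus the number of leaves.

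\begin{lem}\label{reduce}
If $X\in\cX$ is not a rose, it has an edge $e$ with endpoints $p\neq q$ such that the component of $p$ in $X\setminus e$ has rank at least $2$, and the following holds. There are two reduced paths in $X\setminus e$, leaving $p$ in different directions, such that sliding all of $e$ along either one gives a simpler graph in $\cX$. For this it may be necessary first to shorten $e$ by an arbitrarily small amount.
\end{lem}
\begin{proof}
Sliding all of $e$ deletes $e$ and identifies $q$ with the endpoint $p'$ of the path. Shortening $e$ ensures $p'\ne q$.

If $X$ is reduced, let $q$ have maximal valence. Every separating edge of $X\setminus e$ separates $p$ from $q$, so $p$ lies on a circle in $X\setminus e$. Slide around it in either direction. The result is reduced, and the valence of $q$ has grown.

Otherwise let $e$ be the separating edge at a leaf containing $q$, chosen so that the other side has rank at least $2$. If $p$ lies on a circle, slide around it. Two blocks merge, and the number of leaves does not grow. If not, use any two directions. Then the leaf disappears as a leaf, and no block or leaf is created.
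\end{proof}

\begin{proof}[Proof of Theorem \ref{uc}]
\emph{Step 1: inside a simplex.} Consider a simplex of a simple trivalent graph, and suppose the interior $\Omega$ of $\Fix$ in it is non-empty. We show that $\Omega$ is the whole simplex, by the touching argument familiar from Holmgren's uniqueness theorem.

Otherwise some open Euclidean ball in $\Omega$ touches $\partial\Omega$ at a point $X_0$ of the simplex. Let $\nu$ be the outer normal, as a linear form. Since $\Omega$ is a cone, $\nu(X_0)=0$. So there are edges with $\nu(e)>0>\nu(e')$.

The vectors of the two turns containing $e$ at one of its ends have sum $2e$. So there are turns $\tau_1,\tau_2$ at the two ends of $e$ with $\nu(v_{\tau_i})>0$. Likewise there are turns $\sigma,\sigma'$ at the two ends of $e'$ with negative values. As the graph is simple, we may assume that $\sigma$ is not at an end of $e$. Let $\tau_3$ be one of $\tau_1,\tau_2$ not at the vertex of $\sigma'$.

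Small steps from $X_0$ in the directions $v_\sigma,v_{\sigma'},-v_{\tau_i}$ end in $\Omega$. The same is then true for all $X$ near $X_0$. By Lemma \ref{pinch}, $X_0\in\Omega$, a contradiction.

\emph{Step 2: across a wall.} Suppose that $\Fix$ contains the face $\{e=0\}$ of such a simplex, and let $e$ be very short in $X$. Let $\sigma,\sigma'$ be the turns opposite to $e$ at its two ends. Let $\tau_1,\tau_2$ be the turns containing $e$ at the vertex of $\sigma'$, and let $\tau_3$ be one at the vertex of $\sigma$. With all parameters equal to the length of $e$, the five points of Lemma \ref{pinch} lie in the face. So $X\in\Fix$, and by Step 1 the whole simplex lies in $\Fix$.

\emph{Step 3: roses.} Take a ladder simplex in $\Fix$ and an edge $e$. Removing $e$ leaves a simple trivalent reduced graph $\Gamma$. The graphs $X(\Gamma,p,q,L)$ are simple as long as $p$ and $q$ lie over the interiors of different edges of $\Gamma$.

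Any two such simplices with $(p,q)$ replaced by $(ap,a'q)$, for $a,a'\in\pi_1\Gamma$, are joined through walls. Indeed, move one point at a time across vertices. Whenever it has to pass along the edge occupied by the other point, let that point step to one of its four neighbouring edges and return afterwards.

By Step 2, the set of ladder simplices in $\Fix$ is thus closed under all Nielsen transvections of the basis dual to a spanning tree. Up to inverting one letter, these reach every basis. Collapsing the tree shows that all roses lie in $\Fix$.

\emph{Step 4: an upper bound.} For $\gamma\in F$, let $\mathcal L(\gamma)$ be the total length in $\Phi X$ of the components of the preimage of $\gamma$ in the $K$-cover. If $\gamma$ is primitive, then $X$ is dominated by a rose in which $\gamma$ is a petal of the same length. Hence
\begin{equation}\label{upper}
\mathcal L(\gamma)\le[F:K]\,\ell_X(\gamma).
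\end{equation}
If $\gamma\in A$ for a decomposition $F=A*\langle t\rangle$, then $\gamma^kt$ is primitive. Bounded cancellation gives $\mathcal L(\gamma^kt)=k\mathcal L(\gamma)+O(1)$. So \eqref{upper} holds in all proper free factors.

\emph{Step 5: induction on the complexity.} Take $e,p,q$ from Lemma \ref{reduce}. Call $\gamma\in K$ \emph{good} if it lies in a proper free factor of $F$ and avoids the turn between $e$ and one of the two paths. One of the two slides preserves its length, so $\ell_{\Phi X}(\gamma)\ge\ell_X(\gamma)$ by induction and continuity. This applies to all components in \eqref{upper}, so equality holds for good elements.

In particular, each component of the preimage of $X\setminus e$ in $T_X$ embeds isometrically in $T_{\Phi X}$. Let $T_1\ni p$ and $T_2\ni q$ be two components joined by a lift of $e$. Let $a_i$ range over the conjugates, in the stabiliser of $T_i$, of one basis element, with $p$ not on the axis of $a_1$. If $e$ is non-separating, take conjugate basis elements on the two sides. Then $a_1,a_2$ lie in a free factor of rank two, and suitable products $a_1^Na_2^N$ are good.

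So the distance between their axes is the same in both trees. Such axes occur in every cone of $T_1$, and of $T_2$ unless $T_2$ is a line. It follows that in $T_{\Phi X}$, too, $T_1$ and $T_2$ are joined by a bridge from $p$ to $q$ of the length of $e$.

If $T_2$ is a line, its embedding is only defined up to translation. In this case all of $K\cap\langle a_1,a_2\rangle$ is good, so the bridges are correctly spaced along it, and we translate accordingly.

Different bridges have different feet. We obtain an equivariant locally isometric map $T_X\to T_{\Phi X}$, so $X\in\Fix$.
\end{proof}

\section{Isometric embeddings}
We return to $f$, with domain $\cX$. Fix a stable splitting and the factor $B$ of Section 4, with its basis. For a system $\Psi$, let $\Theta(\Psi)$ be the set of restrictions of its members to $\partial B$.

Two such restrictions which agree on a non-empty open subset of $\partial B$ are equal. Indeed, they are equivariant under a common finite index subgroup. The two homomorphisms agree on elements with attracting point in the open set, and translates of the open set by such elements cover $\partial B$ up to a point.

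\begin{lem}\label{step}
Let $S$ be stable with vertex group $A=B*\langle x\rangle$, and let $\Psi$ be a system for $S$. There is a stable letter $t'$ of $S$ such that the loop splitting $S'$ given by $F=(B*\langle t'\rangle)*\langle x\rangle$ is stable and has a system $\Psi'$ with $\Theta(\Psi)\subset\Theta(\Psi')$. Moreover, $\Theta(\Psi)$ has at most $6m-6$ orbits under $F_m$.
\end{lem}
\begin{proof}
Choose $N$ such that $x^N$ lies in the domain of the homomorphism $\varphi_\psi$ of every $\psi\in\Psi$, and put $\gamma_\psi=\varphi_\psi(x^N)$. Let $M$ be a large multiple of $N$.

There are finitely many orbits of leading ends, and each of their copies is defined on a subgroup $H$ of finite index. Choose an outward path in $\cK$, ending at a vertex $p$, which reads $x^M$ from a vertex of every coset $Hu$ of each of these subgroups. This can be done with the number of letters other than $x^{\pm1}$ independent of $M$. Fix a vertex $q\in\cC_2$ and put $X=X(\Gamma_0,p,q,L)$.

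The segment traced by $P_h$ prolongs a passage of $\beta$, as in the proof of Lemma \ref{coord}. So by Proposition \ref{copies}, for suitable large integers $L$, the axis of each $\gamma_\psi$ in $fX$ shares at least $M/N-C$ periods with a translate of the axis of $\beta$.

Slide the whole $t$-edge outward along a power of $x$, and collapse the petals of $B$. This gives $X\ge S'$, with $S'$ as in the statement. The loop $\alpha$ loses only the $B$-letters of its passages, a number bounded independently of $M$ and $L$. For large $L$, the splitting $S'$ is stable by Lemma \ref{stable}(i). Hence $\beta$ loses a bounded amount from $fX$ to $fS'$, and a short map sends its axis into a bounded neighbourhood of its new axis.

By Proposition \ref{exact}, $\psi$ embeds the tree $S'|A$ homothetically in $fS'$. In particular $\gamma_\psi$ is hyperbolic there. So for large $M$, a translate of the axis of $\beta$ in $fS'$ contains a full period of the axis of $\gamma_\psi$. Let $h$ be the first edge in the image of the edge from $B$ to $xB$. It lies on the axis of $\gamma_\psi$ and starts at a vertex with non-trivial stabiliser. So it is a translate of an end for $S'$.

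Now apply Sections 3 and 4 to $S'$, with $t'$ in the role of $x$, and with cones $\cC_1',\cC_2',\cK'$ whose boundaries meet $\partial B$. Let $\Gamma_0'$ be the unit rose of $B*\langle t'\rangle$, and attach an $x$-edge of length $L$ at points $p,q$ of the subtree of $B$. By Proposition \ref{exact}, $\psi$ embeds the subtree of $A$ homothetically in the image under $f$.

The image of the $x$-edge has length $wL$, and it crosses long edges of total length $wL-O(1)$, starting with $h$. So $p_h$ is at bounded distance from the image of $p$, uniformly in $p$, $q$ and $L$. Thus $h$ is leading, and $\psi_h$ agrees with an $F_m$-translate of $\psi$ on $\partial\cC_1'\cap\partial B$.

It follows that $\psi|\partial B\in\Theta(\Psi')$, and that the orbit of $\psi|\partial B$ is determined by that of $h$. There are at most $6m-6$ orbits of oriented edges.
\end{proof}

\begin{prop}\label{global}
There are a finite index subgroup $K\le F$, an injective homomorphism $\varphi\colon K\to F_m$ and $w>0$ such that $\ell_{fX}\circ\varphi=w\ell_X$ on $K$ for all $X\in\cX$.
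\end{prop}
\begin{proof}
Iterate Lemma \ref{step}. The sets $\Theta$ increase and have boundedly many orbits, so at some step $\Theta(\Psi)=\Theta(\Psi')=:\Theta$. By Proposition \ref{copies}, restriction identifies both $\Psi$ and $\Psi'$ with $\Theta$.

Hence $A=B*\langle x\rangle$ and $A'=B*\langle t'\rangle$ act on $\Theta$ on the right, and the actions agree on $B$. So $F=A*_BA'$ acts on $\Theta$, commuting with the free action of $F_m$. Fix $\theta\in\Theta$, let $K$ be the stabiliser of $F_m\theta$, and define $\varphi$ by $\theta\gamma=\varphi(\gamma)\theta$. The factor $w$ of a copy is determined by its restriction to $\partial B$, so it is constant on $\theta F$.

Let $X$ be a blow-up by $\Delta\in cv^{red}(B)$ with long edges for $x$ and $t'$, attached at four distinct points of $\Delta$. The tree $T_X$ is the union of the subtrees $u(X|A)$ and $u(X|A')$, for $u\in F$, glued along the translates $uT_\Delta$.

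By Proposition \ref{exact}, the two copies restricting to $\theta u$ embed these two subtrees homothetically in $T_{fX}$. The embeddings agree on $uT_\Delta$ and fit together to a $\varphi$-equivariant map. Every turn of $T_X$ lies in one of the subtrees, so this map is a homothetic embedding. In particular $\varphi$ is injective.

These $X$ include an open set of M\"obius ladders, with $x$ and $t'$ two of the diagonals. Apply Theorem \ref{uc} to $\Phi X=w^{-1}\,fX|\varphi(K)$.
\end{proof}

Let $\iota_X\colon T_X\to T_{fX}$ be the resulting homothetic embeddings. They all have the same boundary map $\psi$. Enlarge $K$ to the group of all $u\in F$ with $\psi(u\,\cdot)\in F_m\psi$, and extend $\varphi$ accordingly.

\begin{lem}\label{embedded}
The map $wX_K\to fX$ induced by $\iota_X$ is injective.
\end{lem}
\begin{proof}
Suppose $\iota_X(a)=g\iota_X(b)$ with $g\in F_m$. We show that $g\in\varphi(K)$.

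Consider a slide $X\ge X'$ as in Lemma \ref{reduce}, or a part of one. Every edge of $T_X$ lies on an axis whose length is preserved. So a short map $J\colon fX\to fX'$ sends the image of $\iota_X$ into that of $\iota_{X'}$, and the intersection persists. An edge can be shortened by sliding out and back. We may therefore assume that $X$ is a rose.

From now on we slide a non-separating edge along its complement. If $j$ is the folding map, then $J\iota_X=\iota_{X'}j$. Indeed, this holds on the subtrees over the complement, where all lengths are preserved, and $j$ is isometric on the sliding edge. So the relation persists for $ja$ and $jb$.

If $a$ is a vertex, slide both ends of all other petals slightly along one petal. We may thus assume that $a$ is interior to a lift of a petal $e$. Let $\rho$ be the distance from $a$ to one end of this lift, and take $s$ slightly larger than $\rho/2$. Slide this end out for length $s$ along a path $\pi$ in the other petals, and then back. The resulting rose does not depend on $\pi$, but $a$ is sent to the point $\pi(2s-\rho)$.

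If $a$ and $b$ lie over different points of $X$, choose the end so that $b$ is not in the first $2s$ of a lift of $e$. Then the image of $b$ does not depend on $\pi$, which contradicts the injectivity of $\iota$. So $b=ua$ for some $u\in F$, and $\iota'=g\iota(u\,\cdot)$ agrees with $\iota$ at $a$.

Now first shrink the other petals to length $\eps$ by sliding out and back, which does not affect $a$. Then slide $e$ as above. Varying $\pi$ and $s$, we see that $\iota$ and $\iota'$ agree at the points $\pi(2s-\rho)$ of the adjacent subtree over the other petals. These lie at a fixed distance from the end of $e$, in all directions. They therefore agree on the convex hull, a ball of radius independent of $\eps$.

As $\eps\to0$, the ball contains any given pair of points $o,\gamma o$ with $\gamma$ in the stabiliser of the subtree. Since $F_m$ acts freely, the homomorphisms of $\iota$ and $\iota'$ agree on a finite index subgroup of this stabiliser. So $\iota=\iota'$ on that subtree, also for the original rose, and likewise at the other end of $e$.

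These subtrees contain lifts of all other petals, to which the same argument applies. Continuing, we get $\iota=\iota'$ on $T_X$. Hence $u\in K$ and $g=\varphi(u)^{-1}$.
\end{proof}

\begin{thm}\label{main}
Let $n\ge4$, and let $f$ be a map from $CV_n$ or $CV_n^{red}$ to $CV_m$. Then $f$ is an isometric embedding if and only if it does not increase distances and the following holds. There are a finite index subgroup $K\le F_n$, an isomorphism $\varphi$ of $K$ onto a free factor of $F_m$ and a number $w>0$ such that, for every $X$, the graph $f(X)$ contains a subgraph isometric to $wX_K$ whose inclusion induces $\varphi$.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{global} with Lemma \ref{embedded}, since a connected subgraph carries a free factor. Conversely, if $\gamma$ is a witness from $X$ to $Y$, then some power $\gamma^k$ lies in $K$. The loop $\varphi(\gamma^k)$ is stretched by $\Lambda(X,Y)$ from $fX$ to $fY$, so $f$ does not decrease distances either.
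\end{proof}

\begin{cor}\label{small}
If $K$ has index $d$, then $m\ge d(n-1)+1$, with equality exactly for the natural embeddings. For $m<2n-1$ every $f(X)$ contains a rescaled copy of $X$, and for $m=n$ the map $f$ is given by an element of $\Out(F_n)$.
\end{cor}
\begin{proof}
The group $K$ has rank $d(n-1)+1$. A free factor of full rank is all of $F_m$. In that case $f(X)=wX_K$, and comparing volumes gives $w=1/d$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{legal}]
Perturb $X$ so that all edge lengths, and the distances of $p$, $q$ and the given points from the vertices, are multiples of a small $\eps$. Since $\Gamma$ has rank at least $2$, there are reduced paths from $p$ and $q$ which start in the given directions and end with the same oriented edge. Each can be taken of length at most $3\vol\Gamma$. Changing $L$ by $\eps$ if necessary, extend both by a common reduced path until their total length is $L-\eps$. Slide the two ends along them. This preserves the lengths of $W$.

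Subdivide into edges of length $\eps$. What remains of the sliding edge is a loop $z$ at a vertex $v$. The loops of $W$ enter and leave it only through the last edge of the two paths. So we have:
\begin{quote}
$(*)$ The vertex $v$ has non-trivial stabiliser, or there is an edge $e\ne z^{\pm1}$ starting at $v$ such that no loop of $W$ takes the turn $(z,e)$.
\end{quote}
Suppose $(*)$ holds and $z$ is not the only edge. If the stabiliser is non-trivial, there are infinitely many orbits of turns in the tree between $z$ and another edge at $v$. So in either case there is a turn $(z,e)$ not taken by $W$. Fold $e$ onto $z$. The two edges lie in different orbits, so the result is a splitting, and the lengths of $W$ are unchanged.

Condition $(*)$ persists. If the stabiliser is still trivial, then $e$ was not a loop. Its far endpoint has another edge $e'$, and the new turn $(z,e')$ is not taken. After finitely many folds only $z$ remains.
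\end{proof}

\begin{proof}[Proof of Lemma \ref{conn}]
We first treat the graph itself. Call the two vertices with a forbidden turn \emph{special}. Let $\mathcal E$ be a non-empty set of oriented edges which is closed under allowed continuation. Let $\delta(v)$ be the number of its edges leaving $v$ minus the number entering, so that $\sum\delta(v)=0$. Call an edge \emph{one-way} if exactly one of its orientations lies in $\mathcal E$.

At an ordinary vertex $\delta\ge0$, and $\delta>0$ if it meets a one-way edge. At a special vertex $\delta\ge-1$, and equality forces all three edges to be one-way.

Suppose equality occurs. The three neighbours are distinct, and at least two are ordinary. So there are exactly two ordinary vertices meeting one-way edges, both with $\delta=1$, and both special vertices have $\delta=-1$. The special vertices are then adjacent to each other and to these two. By parity, the third edges at the two ordinary vertices are one-way, so they coincide. The graph is $K_4$, which has rank $3$. This is excluded.

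Hence $\delta=0$ everywhere. A one-way edge could only join the two special vertices, and a single such edge would give $\delta\ne0$. So $\mathcal E$ is closed under reversal, and therefore contains all oriented edges.

In a finite cover, every allowed step lies on an allowed loop, obtained by lifting a power of a loop. So reachability is an equivalence relation. At a lift of an ordinary vertex all six oriented edges are equivalent. Every oriented edge reaches such a vertex, so it is equivalent to its reverse. Adjacent edges are then equivalent, and the cover is connected.
\end{proof}

\end{document}
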